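\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\ph}{\varphi_\lambda}

\begin{document}

\title[Mass concentration around nodal sets]{An elementary proof of mass concentration\\ around nodal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgiev and Mukherjee used Brownian motion on nodal domains to bound from below the $L^1$ mass of a Laplace eigenfunction in a tube around its nodal set. We prove their theorem by one integration by parts against an explicit function, a truncated Gaussian of a distance. The proof needs no heat kernel, no diffusion on the manifold and no regularity of the nodal set, and it replaces their curvature dependent constant by $1$. In an Appendix, we give a short proof of their reverse estimate for surfaces which works in every dimension.
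\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n$, which we may take to be connected, and let $\ph$ be a real eigenfunction of the Laplacian,
\[
-\Delta\ph=\lambda\ph,\qquad \lambda>0.
\]
This note is about how much of the measure $|\ph|\,dx$ must lie close to the zeros of $\ph$.

Our notation is as follows. The distance on $M$ is $d$, and $d_y:=d(\cdot,y)$. Open balls are written $B(y,r)$, and $\inj(M)$ is the injectivity radius. The nodal set and the tube of width $r$ around it are
\[
N_{\ph}:=\{\ph=0\},\qquad T_r:=\{x\in M: d(x,N_{\ph})<r\}.
\]
Finally, $\Theta_n(r^2/t)$ is the probability that Brownian motion in $\RR^n$, with generator $\Delta$ and started at the centre of a ball of radius $r$, has left the ball by time $t$.

\subsection{Lower bounds for the mass in a nodal tube}

Georgiev and Mukherjee \cite[Theorem 1.1]{GM} proved that if $K_1\le\mathrm{Sec}\le K_2$, then there is a constant $C_1$, depending on the $K_i$, such that
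\begin{equation}\label{ineq:GM}
\|\ph\|_{L^1(T_r)}\ge\left(1-e^{-t\lambda}-C_1\Theta_n(r^2/t)\right)\|\ph\|_{L^1(M)}
\end{equation}
whenever $0<t\le r^2$ and $r$ is below a threshold independent of $\lambda$. This is the theorem we reprove, in the following stronger form.

\begin{theorem}\label{thm:main}
For every smooth closed Riemannian manifold $M$ there is $r_*>0$, independent of $\lambda$, such that \eqref{ineq:GM} holds with $C_1=1$ for all $0<r\le r_*$ and all $t>0$.
\end{theorem}

The left side of \eqref{ineq:GM} does not involve time, and neither does the estimate from which we deduce it.

\begin{theorem}\label{thm:gauss}
Let $0<r\le\inj(M)$ and $D>0$ be such that
\begin{equation}\label{cond:D}
\Delta (d_y^2)\le D\quad\text{on } B(y,r),\quad\text{for every } y\in M.
\end{equation}
Then
\begin{equation}\label{ineq:gauss}
\|\ph\|_{L^1(M\setminus T_r)}\le e^{-\lambda r^2/D}\,\|\ph\|_{L^1(M)}.
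\end{equation}
\end{theorem}

Condition \eqref{cond:D} holds for small $r$ as soon as $D>2n$. It makes the Gaussians $e^{-\lambda d_y^2/D}$ subsolutions of $\Delta+\lambda$. We take their supremum over all centres $y$ outside the tube, cut it off from below so that it is constant near the nodal set, and integrate it against $|\ph|$.

We add some comments on the statements and on earlier work.

\begin{itemize}
\item The proof in \cite{GM} starts from a heat content identity on each nodal domain, which goes back to Steinerberger \cite{St}. It uses the Feynman--Kac formula on these possibly singular domains. It then compares hitting probabilities on $M$ and on $\RR^n$ by a theorem of \cite{GM1}, which rests on Martin capacity and Gaussian heat kernel bounds. Our proof uses none of these. The only geometric input is that $d^2$ is smooth near the diagonal and that $\Delta(d_y^2)(y)=2n$.

\item The closest later work is the November 2026 version of Mukherjee's paper \cite{M}. Its Theorem 1.3 implies that, for small $r$, the fraction of the mass lying in $T_r$ is at least a constant times $\min\{1,\lambda r^2\}$. The proof constructs positive averaging operators commuting with $\Delta$, by means of finite propagation speed and the Hadamard parametrix. Theorem \ref{thm:gauss} gives the same order directly. For the leading term of the mass as $\lambda r^2\to0$, see \cite[Theorem 1.7]{M}.

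\item Our integration by parts is the easiest case of the identity of Dong \cite{D} and Sogge--Zelditch \cite{SZ}, in which the test function vanishes near the nodal set and there is no boundary term. It was suggested in \cite{GM} that this identity might be applied to a solution of a diffusion equation. In \cite[Section 3.4]{M} it is tested with Dirichlet ground states of small balls to bound a transport distance, which is the nearest precedent we know for our argument. Taking a supremum of subsolutions is a classical device, familiar from Perron's method. What we contribute is the choice \eqref{def:F} of test function and the resulting route to \eqref{ineq:GM}.

\item For volume in place of mass, Funano and Sakurai \cite{FS} showed that at most a fraction $e^{1-r\sqrt\lambda}$ of $M$ lies farther than $r$ from $N_{\ph}$. Following Gromov and Milman, they insert a truncated distance function in the Rayleigh quotient.

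\item Theorem \ref{thm:main} has no curvature hypothesis. Under the curvature bounds of \cite{GM}, one can choose $r_*$ in terms of $n$ and $K_1$ alone; see Remark \ref{rem:ricci}.

\item The reverse estimate \cite[Theorem 1.2]{GM} is treated in the Appendix, on which nothing else here depends. We do not discuss the results of \cite{GM} on avoided crossings and narrow branches.
\end{itemize}

\subsection{One property of $\Theta_n(r^2/t)$}

Probability enters only because $\Theta_n$ appears in the statement. Let $\tau$ be the exit time from the unit ball of $\RR^n$ for Brownian motion started at the origin. By scaling, $\Theta_n(r^2/t)=\PP(\tau\le t/r^2)$. Also $\EE\tau=1/(2n)$, since $(1-|x|^2)/(2n)$ has Laplacian $-1$ and vanishes on the unit sphere. We need Markov's inequality for $\tau$, with a little room to spare.

\begin{lemma}\label{lem:theta}
There is a constant $D_n>2n$ such that $t\left(1-\Theta_n(r^2/t)\right)\le r^2/D_n$ for all $r,t>0$.
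\end{lemma}

\begin{proof}
For $s>0$,
\[
\frac1{2n}-s\,\PP(\tau>s)=\EE\left[\tau\mathbf 1_{\{\tau\le s\}}\right]+\EE\left[(\tau-s)^+\right].
\]
The first term on the right is nondecreasing in $s$ and the second is nonincreasing. Both are positive at $s=1$, because $\tau>0$ and $0<\PP(\tau\le1)<1$. So their sum is bounded away from zero, and $1/D_n:=\sup_{s>0}s\,\PP(\tau>s)$ is less than $1/(2n)$. Now take $s=t/r^2$.
\end{proof}

\section{Subsolutions}\label{sec:sub}

We call $u$ a \emph{subsolution} on an open set $V\subset M$ if $(\Delta+\lambda)u\ge0$ there in the sense of distributions. This is a local property, and it means that $(\Delta+\lambda)u$ is a nonnegative measure. The following fact is standard, and we include a proof for completeness.

\begin{lemma}\label{lem:sup}
If $u_1,u_2,\ldots:V\to(0,1]$ are smooth subsolutions, then $u:=\sup_j u_j$ is a subsolution.
\end{lemma}

\begin{proof}
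The function $H(\xi)=(\xi_1^q+\dots+\xi_q^q)^{1/q}$ on $(0,\infty)^q$ is smooth, convex, increasing in each variable and homogeneous of degree one. Hence $v_q:=H(u_1,\dots,u_q)$ satisfies
\[
\Delta v_q=\sum_j \partial_jH\,\Delta u_j+\sum_{i,j}\partial_i\partial_jH\,\langle\nabla u_i,\nabla u_j\rangle\ge-\lambda\sum_j u_j\,\partial_jH=-\lambda v_q.
\]
Since $\max_{j\le q}u_j\le v_q\le q^{1/q}u$, we have $v_q\to u$ pointwise and boundedly, and so in distributions.
\end{proof}

\section{Mass in the tube: proofs of Theorems \ref{thm:main} and \ref{thm:gauss}}

\subsection{Proof of Theorem \ref{thm:gauss}}

We may assume that $T_r\ne M$. Fix $0<\varepsilon<r/2$ and put
\[
U:=\{x\in M: d(x,N_{\ph})>r-\varepsilon\},\qquad G_y:=e^{-\lambda d_y^2/D},\qquad b:=e^{-\lambda(r-2\varepsilon)^2/D}.
\]
The set $U$ is open and contains $M\setminus T_r$. Our test function is
\begin{equation}\label{def:F}
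F:=\max\Big\{b,\ \sup_{y\in U}G_y\Big\}=\max\Big\{b,\ e^{-\lambda\, d(\cdot,U)^2/D}\Big\}.
\end{equation}
It equals $1$ on $U$. It equals $b$ on $T_\varepsilon$, where $d(\cdot,U)\ge r-2\varepsilon$.

We claim that $F$ is a subsolution on $M$. On $B(y,r)$ the function $G_y$ is smooth, and \eqref{cond:D} gives
\begin{equation}\label{ineq:G}
(\Delta+\lambda)G_y=\Big(\lambda-\frac{\lambda}{D}\,\Delta (d_y^2)+\frac{\lambda^2}{D^2}\,|\nabla (d_y^2)|^2\Big)G_y\ge0 .
\end{equation}
Consider any ball $B=B(x_0,\varepsilon)$. If $d(x_0,y)\ge r-\varepsilon$, then $G_y\le b$ on $B$, so this centre can be omitted from \eqref{def:F} on $B$. For each remaining centre $B\subset B(y,r)$, so $G_y$ is a smooth subsolution on $B$. The constant $b$ is also a subsolution. Countably many centres give the same supremum, so Lemma \ref{lem:sup} proves the claim.

Thus $\nu:=(\Delta+\lambda)F$ is a nonnegative measure, and $\nu=\lambda\,dx$ on $U$. The function $F-b$ has compact support in $M\setminus N_{\ph}$, where $|\ph|$ is smooth and $(\Delta+\lambda)|\ph|=0$. Therefore
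\begin{align*}
0=\int_{M\setminus N_{\ph}}(F-b)\,(\Delta+\lambda)|\ph|\,dx
&=\int_M|\ph|\,d\nu-\lambda b\int_M|\ph|\,dx\\
&\ge\lambda\int_U|\ph|\,dx-\lambda b\int_M|\ph|\,dx.
\end{align*}
Hence $\|\ph\|_{L^1(M\setminus T_r)}\le b\,\|\ph\|_{L^1(M)}$, and letting $\varepsilon\to0$ gives \eqref{ineq:gauss}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The function $(x,y)\mapsto\Delta(d_y^2)(x)$ is continuous near the diagonal of $M\times M$, and normal coordinates show that it equals $2n$ on the diagonal. As $M$ is compact and $D_n>2n$, there is $r_*\in(0,\inj(M)]$ such that \eqref{cond:D} holds with $D=D_n$ for all $r\le r_*$. Write $\Theta=\Theta_n(r^2/t)\in[0,1]$. By Theorem \ref{thm:gauss}, Lemma \ref{lem:theta} and the concavity of $s\mapsto 1-e^{-s}$, in that order,
\[
\frac{\|\ph\|_{L^1(T_r)}}{\|\ph\|_{L^1(M)}}\ \ge\ 1-e^{-\lambda r^2/D_n}\ \ge\ 1-e^{-(1-\Theta)t\lambda}\ \ge\ (1-\Theta)(1-e^{-t\lambda})\ \ge\ 1-e^{-t\lambda}-\Theta .
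\]
This is \eqref{ineq:GM} with $C_1=1$. \qed

\subsection{Two remarks on the constants}

\begin{remark}\label{rem:ricci}
Suppose that $\Ric\ge-(n-1)\kappa^2$ with $\kappa\ge0$. The Laplacian comparison theorem (see \cite[Chapter 2]{PRS}) states that
\[
\Delta(d_y^2)\le 2+2(n-1)\,\kappa d_y\coth(\kappa d_y)\le 2n+2(n-1)\kappa\, d_y
\]
weakly on all of $M$. So \eqref{cond:D} holds weakly with $D=2n+2(n-1)\kappa r$, for every $r>0$. This is enough for our proof, although $G_y$ is now only Lipschitz. Indeed, let $\psi\ge0$ be a compactly supported Lipschitz test function. Testing \eqref{cond:D} with $\psi G_y$ gives \eqref{ineq:G} weakly. In Lemma \ref{lem:sup}, testing the inequality for $u_j$ with $\psi\,\partial_jH(u_1,\dots,u_q)$ and summing over $j$ gives $\Delta v_q\ge-\lambda v_q$ weakly. The rest is unchanged, and we obtain
\[
\|\ph\|_{L^1(M\setminus T_r)}\le\exp\Big(-\frac{\lambda r^2}{2n+2(n-1)\kappa r}\Big)\|\ph\|_{L^1(M)}\qquad\text{for all } r>0.
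\]
Consequently Theorem \ref{thm:main} holds for any $r_*$ with $2(n-1)\kappa r_*\le D_n-2n$. If $\Ric\ge0$, it holds for all $r$.
\end{remark}

\begin{remark}
Our normalization of Brownian motion matches the heat equation used in \cite{GM}. With the generator $\frac12\Delta$, the error term in \eqref{ineq:GM} would read $C_1\Theta_n(2r^2/t)$. That version also follows, with $C_1=1/\Theta_n(2D_n)$. For $t\le r^2/D_n$, Theorem \ref{thm:gauss} gives it with no error term, and for $t>r^2/D_n$ its right side is negative.
\end{remark}

\section{Appendix: The reverse estimate}

On surfaces, \cite[Theorem 1.2]{GM} complements \eqref{ineq:GM} with an upper bound for $\|\ph\|_{L^p(T_r)}$, proved by quasiconformal maps and the Beurling--Nevanlinna theorem. Estimates for thin tubes, of sharp order for each $p$, are now known in all dimensions \cite[Theorems 1.6 and 1.7]{M}. Here we obtain the bound of \cite{GM}, in all dimensions, from two applications of Harnack's inequality. The idea of measuring the overlap of the heat flows of $\ph^\pm:=\max\{\pm\ph,0\}$ appears in \cite{DPF} and \cite[Section 3.3]{M}.

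Assume $\Ric\ge-K$ with $K\ge0$. The Li--Yau inequality \cite[Theorem 2.2]{LY} states that a positive solution $u$ of the heat equation on $(0,\infty)\times M$ satisfies
\begin{equation}\label{ineq:LY}
u(t_1,x)\le\Big(\frac{t_2}{t_1}\Big)^{n}\exp\Big(\frac{d(x,y)^2}{2(t_2-t_1)}+c_nK(t_2-t_1)\Big)\,u(t_2,y),\qquad 0<t_1<t_2,
\end{equation}
where $c_n>0$ depends only on $n$.

\begin{proposition}
Let $r,t>0$ and $A:=2^n\exp\big(\frac{3r^2}{2t}+c_nKt\big)$. Then for $1\le p<\infty$,
\[
\|\ph\|_{L^p(T_r)}\le A^2e^{t\lambda/3}\,\big(1-e^{-pt\lambda}\big)^{1/p}\,\|\ph\|_{L^p(M)}.
\]
\end{proposition}

To recover \cite[Theorem 1.2]{GM}, take $r=r_0\lambda^{-1/2}$ and $t=t_0\lambda^{-1}$, with $t_0\le r_0^2\le C_2$ and $\lambda\ge1$. The factor $A^2e^{t\lambda/3}$ is then bounded in terms of the geometry, $C_2$ and $r_0^2/t_0$, which is the dependence allowed there.

\begin{proof}
Write $P_s=e^{s\Delta}$. Given $x\in T_r$, choose $z\in N_{\ph}$ with $d(x,z)<r$. Since $P_s\ph(z)=0$, we have $P_s|\ph|(z)=2P_s\ph^\pm(z)$ for both signs and all $s>0$. Two applications of \eqref{ineq:LY} give
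\[
e^{-t\lambda/3}|\ph(x)|\le P_{t/3}|\ph|(x)\le A\,P_{2t/3}|\ph|(z)=2A\,P_{2t/3}\ph^\pm(z)\le2A^2\,P_t\ph^\pm(x).
\]
It follows that, everywhere on $M$,
\[
P_t|\ph|=|P_t\ph|+2\min\{P_t\ph^+,P_t\ph^-\}\ge e^{-t\lambda}|\ph|+A^{-2}e^{-t\lambda/3}|\ph|\,\mathbf 1_{T_r}.
\]
Raise this to the power $p$, use $(\alpha+\beta)^p\ge\alpha^p+\beta^p$ for $\alpha,\beta\ge0$, and integrate. As $P_t$ is a contraction on $L^p(M)$,
\[
\|\ph\|_{L^p(M)}^p\ge e^{-pt\lambda}\|\ph\|_{L^p(M)}^p+A^{-2p}e^{-pt\lambda/3}\|\ph\|_{L^p(T_r)}^p ,
\]
which rearranges to the stated bound.
\end{proof}

\begin{thebibliography}{GM1}

\bibitem[DPF]{DPF} N. De Ponti and S. Farinelli, \emph{Indeterminacy estimates, eigenfunctions and lower bounds on Wasserstein distances}, arXiv:2104.12097.

\bibitem[D]{D} R.-T. Dong, \emph{Nodal sets of eigenfunctions on Riemann surfaces}, J. Differential Geom. \textbf{36} (1992), 493--506.

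\bibitem[FS]{FS} K. Funano and Y. Sakurai, \emph{Concentration of eigenfunctions of the Laplacian on a closed Riemannian manifold}, arXiv:1712.09084.

\bibitem[GM]{GM} B. Georgiev and M. Mukherjee, \emph{Some applications of heat flow to Laplace eigenfunctions}, Comm. Partial Differential Equations \textbf{47} (2022); arXiv:2109.00710.

\bibitem[GM1]{GM1} B. Georgiev and M. Mukherjee, \emph{Nodal geometry, heat diffusion and Brownian motion}, Anal. PDE \textbf{11} (2018), 133--148.

\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem[M]{M} M. Mukherjee, \emph{Mass non-concentration at the nodal set and sharp Wasserstein bounds for eigenfunctions}, arXiv:2103.11633, version dated November 25, 2026.

\bibitem[PRS]{PRS} S. Pigola, M. Rigoli and A. G. Setti, \emph{Vanishing and finiteness results in geometric analysis}, Progress in Mathematics 266, Birkh\"auser, 2008.

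\bibitem[SZ]{SZ} C. D. Sogge and S. Zelditch, \emph{Lower bounds on the Hausdorff measure of nodal sets}, Math. Res. Lett. \textbf{18} (2011), 25--37.

\bibitem[St]{St} S. Steinerberger, \emph{Lower bounds on nodal sets of eigenfunctions via the heat flow}, Comm. Partial Differential Equations \textbf{39} (2014); arXiv:1301.3371.

\end{thebibliography}

\end{document}
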